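# A one-paragraph proof of the Haase–Hofmann theorem on convex-normal pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase and Hofmann proved that a pair $(Q,P)$ of rational $d$-polytopes is convex-normal if the normal fan of $P$ refines that of $Q$ and every edge of $P$ is at least $d$ times as long as the corresponding edge of $Q$. We prove a stronger statement in one paragraph, with no induction and no subdivision. We also give a short, self-contained proof of their other bound, that lattice polytopes with edges of length at least $2d(d+1)$ have the integer decomposition property, and we lower that bound to $O(d\log d)$.

## 1. Known results and what is new

For a polytope $Q\subset\mathbb R^n$ put
$$G(Q)=\bigcup_{w\in\operatorname{vert}Q}(w+\mathbb Z^n)\cap Q .$$
A pair $(Q,P)$ is *convex-normal* if $Q+P=G(Q)+P$. A polytope $P$ is *$k$-convex-normal* if $cP=G((c-1)P)+P$ for all rational $c\in[2,k]$. A lattice polytope $P$ has the *integer decomposition property* (IDP) if, for every integer $k\ge1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$.

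Suppose that the normal fan of $P$ refines that of $Q$. For a nonempty face $F$ of $P$, the *corresponding face* $\Phi(F)$ of $Q$ is the one whose normal cone is the smallest containing the normal cone of $F$. For an edge $e$, the face $\Phi(e)$ is a parallel edge or a vertex, and a vertex has length $0$.

The main result of Haase and Hofmann is the following.

**Theorem** ([HH, Section 4]). *Let $P,Q\subset\mathbb R^d$ be rational $d$-polytopes such that the normal fan of $P$ refines that of $Q$. If every edge $e$ of $P$ is at least $d$ times as long as $\Phi(e)$, then $(Q,P)$ is convex-normal.*

Only parallel segments are compared, so lattice length and Euclidean length give the same condition.

The proof in [HH] is the only one I know in the literature. It is an induction on $d$. It lifts $P$ and $Q$ to $\mathbb R^{d+1}$ to obtain a mixed subdivision of $P+Q$, and then decomposes $P+Q$ a second time into a boundary part and an inner part. The boundary part is covered by induction, and the inner part by an argument with monotone edge paths.

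We prove the following directly.

**Theorem 1.** *Let $P,Q\subset\mathbb R^d$, $d\geq 1$, be polytopes such that the normal fan of $P$ refines that of $Q$. If every edge $e$ of $P$ is at least $d$ times as long as $\Phi(e)$, then*
$$Q+P=\operatorname{vert}(Q)+P .$$

Since $\operatorname{vert}(Q)\subseteq G(Q)\subseteq Q$, this contains the Haase–Hofmann theorem. It needs neither rationality nor full dimension. For a lattice polytope $Q$ it gives $(Q+P)\cap\mathbb Z^d=\operatorname{vert}(Q)+(P\cap\mathbb Z^d)$.

The other bound in [HH] concerns a single polytope. Gubeladze [G1] proved that a rational $d$-polytope whose edges have lattice length at least $kd(d+1)$ is $k$-convex-normal. He deduced the IDP for lattice polytopes with edges of lattice length at least $4d(d+1)$. Using his theorem, Haase and Hofmann lowered this to $2d(d+1)$, which is the best bound I know (see the survey [G2]). We prove more, without using either result.

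**Theorem 2.** *Let $P$ be a rational $d$-polytope, $d\ge1$, all of whose edges have lattice length at least*
$$\min\Big\{\tfrac12d(d+1),\ \ 4d\lfloor\log_2(d+1)\rfloor\Big\}.$$
*Then $P$ is $k$-convex-normal for every $k\geq 2$. If $P$ is a lattice polytope, it has the IDP.*

The existence of a bound independent of $k$ for rational polytopes was left open in [G1, Remark 5.3(b)].

Section 2 proves Theorem 1. Section 3, which is independent of it, proves Theorem 2. Section 4 shows that the factor $d$ in Theorem 1 is optimal, and that the convex-normality bound in Theorem 2 is optimal up to a factor $O(\log d)$.

## 2. Proof of the main theorem

We use two textbook facts [Z, Proposition 1.15 and Section 3.2].

- **Carathéodory's theorem.** A point in the convex hull of $S\subset\mathbb R^d$ is a convex combination of at most $d+1$ points of $S$.
- **Monotone paths.** For a linear functional $f$, every vertex of a polytope is joined to some $f$-maximal vertex by an edge path along which $f$ increases.

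First we spell out the hypothesis. By definition, a functional that is maximal over $P$ on all of $F$ is maximal over $Q$ on all of $\Phi(F)$, and $\Phi$ preserves inclusions. The normal cone of a vertex is full-dimensional, and that of an edge $e$ spans $e^\perp$. Hence $\Phi$ sends vertices to vertices, and sends $e$ to a vertex or a parallel edge. The length condition therefore gives, for every edge $[u,u']$ of $P$,
$$\Phi(u')-\Phi(u)=t\,(u'-u)\quad\text{for some } t\le 1/d. \tag{1}$$

**Proof of Theorem 1.** Every linear functional attains its maximum over $P+Q$ at a point $v+\Phi(v)$ with $v\in\operatorname{vert}P$, so $P+Q$ is the convex hull of these points. Given $x\in P+Q$, use Carathéodory's theorem to write it as a convex combination, with the largest weight first:
$$x=\sum_{i=0}^d\lambda_i\big(v_i+\Phi(v_i)\big),\qquad \lambda_0\ge\frac1{d+1}.$$
We claim that $x\in\Phi(v_0)+P$. Translate $P$ and $Q$, and $x$ with them, so that $v_0=\Phi(v_0)=0$. Let $f$ be any linear functional, and take an $f$-increasing edge path in $P$ from $0$ to an $f$-maximal vertex $u$. Applying $f$ to (1) and summing along the path gives $f(\Phi(u))\le f(u)/d$. Since $u+\Phi(u)$ maximizes $f$ over $P+Q$, and $f(u)\ge0$,
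$$f(x)\ \le\ (1-\lambda_0)\,f\big(u+\Phi(u)\big)\ \le\ \frac d{d+1}\Big(1+\frac1d\Big)f(u)\ =\ \max_P f .$$
This holds for every $f$, so $x\in P$. The reverse inclusion is trivial. ∎

**Credit and comparison.** Summing along a monotone path comes from the last step of the proof in [HH]. There the base vertex is fixed in advance, so the path argument covers only an inner part of $P+Q$. The new point is to choose the base vertex after $x$ is given. Then no boundary part remains, and the lifting, both decompositions, the induction and its base case are all unnecessary.

Choosing the largest Carathéodory weight is a classical device. It proves the homothetic case $(d+1)Q=\operatorname{vert}(Q)+dQ$; compare [S], [EW] and the remark preceding Lemma 2.2 in [G1]. One could also reduce Theorem 1 to that case by first proving that $dQ$ is a Minkowski summand of $P$, which is Shephard's criterion [Sh]. The proof above does not need that theorem either.

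## 3. Polytopes with long edges

The general plan is Gubeladze's [G1]: use induction near the boundary and lattice parallelepipeds in the interior. The proof becomes short once the two dilation factors are allowed to vary independently. We use throughout that $\alpha K+\beta K=(\alpha+\beta)K$ for convex $K$ and $\alpha,\beta\ge0$.

**Proposition 3.** *Let $L$ be either of the functions*
$$L_1(d)=\tfrac12d(d+1),\qquad L_2(d)=4d\lfloor\log_2(d+1)\rfloor .$$
*Let $K\subset\mathbb R^n$ be a rational $d$-polytope whose edges have lattice length at least $1$. If $a\ge d$ and $b\ge L(d)$, then*
$$(a+b)K=G(aK)+bK.$$

**Theorem 2 follows.** Take $K=P/L(d)$, $a=(c-1)L(d)$ and $b=L(d)$. Since $L(d)\ge d$, we obtain $cP=G((c-1)P)+P$ for all $c\ge2$. If $P$ is a lattice polytope and $c$ is an integer, then $G((c-1)P)$ consists of lattice points. So every lattice point of $cP$ is a lattice point of $(c-1)P$ plus a lattice point of $P$. The IDP follows by induction on $c$.

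We prove Proposition 3 by induction on $d$, the case $d=0$ being trivial. Let $d\ge1$, put $s=a+b$, and fix $x\in sK$. We must show that $x$ is *covered*, meaning that $x\in G(aK)+bK$.

A *step* is a segment $[p,p+u]\subseteq K$ with $u\in\mathbb Z^n\setminus\{0\}$. Steps are *independent* if their vectors $u$ are linearly independent. A *box* is a Minkowski sum of $d$ independent steps, so every box lies in $dK$. Boxes exist, because every edge contains a step and the edge directions of a polytope span the direction space of its affine hull.

### 3.1. Three observations

**(A)** *If $x\in tK+(s-t)F$ for a proper face $F$ of $K$, and $0\le t\le b-L(\dim F)$, then $x$ is covered.*

Indeed, by induction, $(s-t)F=G(aF)+(b-t)F\subseteq G(aK)+(b-t)K$.

**(B)** *If $x-\Pi\subseteq(s-d)K$ for a box $\Pi$, then $x$ is covered.*

Since $d\le a\le s-d$, we can write $a=(1-\theta)d+\theta(s-d)$ with $\theta\in[0,1]$. For $p,p'\in\Pi$,
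$$g:=(1-\theta)p+\theta(x-p')\in aK,\qquad x-g=(1-\theta)(x-p)+\theta p'\in bK .$$
Let $u_1,\dots,u_d$ be the vectors of the steps of $\Pi$. As $p$ and $p'$ vary, $g$ fills a translate of $\sum_i[-\theta,1-\theta]u_i$ inside $aK$. For a vertex $w$ of $aK$, this translate has the form $w+\sum_i[\alpha_i,\alpha_i+1]u_i$. So we can choose $g=w+\sum_i\lceil\alpha_i\rceil u_i\in G(aK)$.

**(C)** *Let $F$ be a polytope of positive dimension, let $0<t<r$, and let $y\in rF$. Then $y-tF\subseteq(r-t)F$, or else $y\in tF+(r-t)F'$ for a facet $F'$ of $F$.*

Indeed, the convex set $y-tF$ meets $(r-t)F$ and lies in its affine hull. So it is contained in $(r-t)F$ or meets the relative boundary of $(r-t)F$.

### 3.2. Proof for $L=L_1$

Apply (C) to $x\in sK$ with $t=d$. If $x-dK\subseteq(s-d)K$, then (B) applies to any box. Otherwise $x\in dK+(s-d)F$ for a facet $F$, and (A) applies because $L_1(d)-L_1(d-1)=d$. ∎

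This already proves the bounds $kd(d+1)$ of [G1] and $2d(d+1)$ of [HH]. The next argument is needed only for the bound $O(d\log d)$.

### 3.3. Proof for $L=L_2$

Put $m=\lfloor\log_2(d+1)\rfloor$, $r=s/m$ and $y=x/m\in rK$. Then $r>4d$. Since $b-L_2(d-j)\ge4mj$, observation (A) lets us assume the following:

> $(\ast)$ If $x\in tK+(s-t)F$, where $0\le t\le s$ and $F$ is a face of codimension $j\ge1$, then $t>4mj$.

We build a box in $m$ rounds, using one copy of $y$ in each round.

**Claim.** *Any $d-c$ independent steps can be extended to a larger independent family by $k\ge0$ new steps, with midpoints $z_1,\dots,z_k$, such that*
$$y\in 2z_1+\dots+2z_k+(r-2k)K, \tag{2}$$
*and the number $c-k$ of steps still missing is $0$ or less than $c/2$.*

*Proof.* We maintain $k$ new steps, a face $F$ of codimension $j$, and a point $y'$ with
$$y'\in(r-2k-2j)F,\qquad y\in 2z_1+\dots+2z_k+2jK+y'. \tag{3}$$
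Start with $k=j=0$, $F=K$ and $y'=y$.

While $k+j<c$, we have $\dim F=d-j>d-c+k$. So some edge of $F$ contains a step independent of all the steps chosen so far. Let $z$ be its midpoint. By (C) with $t=2$, one of the following holds.

- We have $y'-2z\in(r-2k-2j-2)F$. In this case, add the step and replace $y'$ by $y'-2z$.
- We have $y'\in2F+y''$ with $y''\in(r-2k-2j-2)F'$ for a facet $F'$ of $F$. In this case, replace $(F,y')$ by $(F',y'')$.

Either move preserves (3) and increases $k+j$ by one. We stop when $k+j=c$.

Now (3) gives (2). It also gives $y\in2cK+(r-2c)F$, that is, $x\in2mcK+(s-2mc)F$. By $(\ast)$, the number $j=c-k$ is $0$ or satisfies $2mc>4mj$. This proves the claim.

Apply the claim $m$ times, starting with no steps. Initially $c=d\le2^{m+1}-2$. For $i\ge1$, a round turns the bound $c\le2^{i+1}-2$ into $c\le2^i-2$. After $m$ rounds we therefore have $d$ independent steps $I_1,\dots,I_d$, with midpoints $z_1,\dots,z_d$. Adding the $m$ relations (2) gives
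$$x=my\in2z_1+\dots+2z_d+(s-2d)K .$$
Since $2z_i-I_i=I_i$, the box $\Pi=I_1+\dots+I_d$ satisfies
$$x-\Pi\subseteq\Pi+(s-2d)K\subseteq(s-d)K .$$
By (B), $x$ is covered. ∎

## 4. Sharpness

Let $\Delta=\operatorname{conv}(e_0,\dots,e_d)\subset\mathbb R^{d+1}$, which is lattice-equivalent to the standard simplex in $\mathbb R^d$. Let $0<t<d$ be rational, let $N\ge1$ be an integer, and put $\alpha=(t+1)/(d+1)<1$. The point
$$x=(N-1+\alpha,\ \alpha,\ \dots,\ \alpha)$$
lies in $N\Delta+t\Delta$. An integer vector that is coordinatewise at most $x$ has coordinate sum at most $N-1$. Hence $x\notin G(N\Delta)+t\Delta$.

Taking $N=1$ shows that the factor $d$ cannot be lowered in Theorem 1 or in the Haase–Hofmann theorem. Taking $N\ge t$ shows that $t\Delta$ is not $(1+N/t)$-convex-normal. So no edge-length bound below $d$ can give the first conclusion of Theorem 2. I do not know whether a linear bound suffices there.

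## References

[EW] G. Ewald and U. Wessels, On the ampleness of invertible sheaves in complete projective toric varieties, *Results Math.* 19 (1991), 275–278.

[G1] J. Gubeladze, Convex normality of rational polytopes with long edges, *Adv. Math.* 230 (2012), 372–389; arXiv:0912.1068.

[G2] J. Gubeladze, Normal polytopes: between discrete, continuous, and random, arXiv:2206.06306.

[HH] C. Haase and J. Hofmann, Convex-normal (pairs of) polytopes, *Canad. Math. Bull.* 60 (2017), 510–521; arXiv:1410.6430.

[S] R. Schneider, A measure of convexity for compact sets, *Pacific J. Math.* 58 (1975), 617–625.

[Sh] G. C. Shephard, Decomposable convex polyhedra, *Mathematika* 10 (1963), 89–95.

[Z] G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Mathematics 152, Springer, 1995.
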